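# A Talagrand-type inequality for martingales in 2-smooth normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the large deviation theorem of Juditsky and Nemirovski for martingales in κ-regular spaces. We show that the Gaussian part of the tail is governed by the *weak* variance, that is, the largest predictable variance of a one-dimensional projection. The constant κ and the strong variance enter only through a shift and a lower-order term. Both leading constants are optimal. Under exactly the hypotheses of Juditsky and Nemirovski we also obtain maximal inequalities with optimal leading constants. Weak-variance versions of Pinelis's Rosenthal–Burkholder inequality and of the matrix Freedman inequality follow.

## 1. Setting and previous results

Let $(\mathcal X,\|\cdot\|)$ be a separable real Banach space. Following [JN], call it **κ-regular** if there are $\kappa_+\in[1,\kappa]$ and a norm whose square $F$ is continuously differentiable, such that for all $x,y$
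$$F(x+y)\le F(x)+DF(x)[y]+\kappa_+F(y),\qquad \|x\|^2\le F(x)\le \frac{\kappa}{\kappa_+}\|x\|^2. \tag{1}$$
The space is **κ-smooth** if one can take $F=\|\cdot\|^2$. This is $(2,\sqrt\kappa)$-smoothness in the sense of [P].

Let $(\xi_i)$ be square-integrable $\mathcal X$-valued martingale differences for a filtration $(\mathcal F_i)_{i\ge0}$, where $\mathcal F_0$ need not be trivial. Write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_i]$, $S_n=\sum_{i\le n}\xi_i$ and $S_N^*=\max_{n\le N}\|S_n\|$. The **strong** and **weak variances** are
$$V_n=\sum_{i\le n}\mathbb E_{i-1}\|\xi_i\|^2,\qquad W_n=\operatorname*{ess\,sup}_{\|u\|_*\le1}\ \sum_{i\le n}\mathbb E_{i-1}\langle u,\xi_i\rangle^2 .$$
The essential supremum is that of a family of random variables. In finite dimension it is an ordinary maximum over $u$. Always $W_n\le V_n$, and the ratio can be arbitrarily small.

For $\alpha\in[1,2]$ and deterministic $\sigma_i>0$, the hypothesis of [JN] is
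$$\mathbb E_{i-1}\exp(\|\xi_i\|^\alpha/\sigma_i^\alpha)\le e\quad\text{for all } i. \tag{$C_\alpha$}$$
Put $\sigma=(\sigma_1,\dots,\sigma_N)$, $\Sigma=|\sigma|_2$ and $\alpha_*=\alpha/(\alpha-1)$, where $|\cdot|_q$ is the $\ell_q$ norm.

**The theorem of Juditsky and Nemirovski.** In quantile form, [JN, Theorem 2.1] bounds the probability that $\|S_N\|$ reaches the following radii in a κ-regular space.

| Hypothesis | Radius | Probability |
|---|---|---|
| $(C_\alpha)$ | $\sqrt{2e\kappa}\,\Sigma+\sqrt2\max\{8\sqrt t\,\Sigma,\ K_\alpha t^{1/\alpha}\lvert\sigma\rvert_{\alpha_*}\}$ | $2e^{-t}$ |
| $(C_2)$ | $(\sqrt{2\kappa}+\sqrt{6t})\Sigma$ | $e^{-t}$ |
| $\lVert\xi_i\rVert\le\sigma_i$ | $(\sqrt{2\kappa}+2\sqrt t)\Sigma$ | $e^{-t}$ |

Here $K_\alpha=(2^{3\alpha-1}\alpha_*^{1-\alpha})^{1/\alpha}\ge2$, with $K_1=4$. For κ-smooth spaces, [JN] obtain these radii divided by $\sqrt2$.

**Other bounds in smooth spaces.** In a κ-smooth space, if $\|\xi_i\|\le b$ and $V_N\le v^2$, then Pinelis [P, Theorem 3.4] gives
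$$\mathbb P\{S_N^*\ge v\sqrt{2\kappa t}+bt/3\}\le2e^{-t}. \tag{2}$$
With $\xi^*=\max_{i\le N}\|\xi_i\|$, $p\ge2$ and $1\le c\le p$, he also proves [P, Theorem 4.1]
$$\|S_N^*\|_{L^p}\le C\big(\sqrt{c\kappa}\,e^{p/c}\|V_N^{1/2}\|_{L^p}+c\|\xi^*\|_{L^p}\big). \tag{3}$$
Later work gives empirical Bernstein bounds [MR], Fuk–Nagaev bounds [MF], and a radius of the form $\sqrt\kappa+\sqrt{3t}$ with predictable $\sigma_i$ [L+]. Refinements for bounded Euclidean increments appear in [JS]. All of these measure variance through the norms of the increments, so their Gaussian term is at least of order $\sqrt{tV_N}$.

**Bounds with the weak variance.** For i.i.d. summands bounded by $b$, Talagrand's inequality [Ta] in Bousquet's form [Bo] gives, at level $e^{-t}$, the radius
$$\mathbb E\|S_N\|+\sqrt{2t(W_N+2b\,\mathbb E\|S_N\|)}+bt/3 .$$
For martingales with bounded increments in a *Hilbert* space, Janz [J] proves a Bernstein inequality involving both $V_n$ and $W_n$. His proof uses a log-determinant potential. I know of no such inequality for martingales in general smooth or regular spaces.

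## 2. New results

Put $R_n(b)=\sum_{i\le n}(\|\xi_i\|-b)_+$. This vanishes if the increments are bounded by $b$.

**Theorem 1.** Let $\mathcal X$ be κ-regular and let $v,w,b,t>0$. Define
$$r(t)=\sqrt\kappa\,v+w\sqrt{2t}+\frac{bt}3+\min\Big\{b\sqrt{\kappa t/2},\ \big(\sqrt\kappa\,vbt\big)^{1/2}\Big\}.$$
Then
$$\mathbb P\big\{\exists n:\ \|S_n\|\ge r(t)+R_n(b),\ \ V_n\le v^2,\ \ W_n\le w^2\big\}\le e^{-t}. \tag{4}$$
For every $L>1$, (4) also holds with $r(t)$ replaced by
$$r_L(t)=\sqrt L\,\big(\sqrt\kappa\,v+w\sqrt{2t}\big)+bt/\log L .$$

No tail assumption is made, and the conditional covariances need not be dominated by a fixed covariance. The gain over [JN] and (2) is an unbounded factor. For example, suppose $\|\xi_i\|\le1$, $W_N\le\sqrt N$ and $t=\sqrt N$, and take $v=\Sigma=\sqrt N$. Then $r(t)=O(\sqrt{\kappa N})$, while those radii are at least $N^{3/4}$.

Next define
$$c_\alpha=\sup\{\mathbb EX^2:\ X\text{ real},\ \mathbb Ee^{|X|^\alpha}\le e\}.$$
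We will see that $c_2=1$ and $1\le c_\alpha<1.15$.

**Theorem 2.** Let $\mathcal X$ be κ-regular, assume $(C_\alpha)$, and let $t>0$.

(a) If $\alpha=2$, then
$$\mathbb P\big\{S_N^*\ge(\sqrt\kappa+\sqrt{2t})\,\Sigma\big\}\le e^{-t}.$$

(b) If $1\le\alpha<2$, then
$$\mathbb P\big\{S_N^*\ge\sqrt{c_\alpha}\,(\sqrt\kappa+\sqrt{2t})\,\Sigma+t^{1/\alpha}|\sigma|_{\alpha_*}\big\}\le e^{-t}.$$

(c) Let $1\le\alpha\le2$, $\bar\sigma=|\sigma|_\infty$ and $b=\bar\sigma\,(2+2\log(\Sigma/\bar\sigma))^{1/\alpha}$. For every $w>0$,
$$\mathbb P\big\{S_N^*\ge\sqrt{c_\alpha\kappa}\,\Sigma+w\sqrt{2t}+b(\sqrt{\kappa t}+2t+1),\ \ W_N\le w^2\big\}\le2e^{-t}.$$

Parts (a) and (b) strictly improve all three rows of the table. The radius in (b) is less than half of that in the first row. Part (a) beats the third row without assuming bounded increments.

**Theorem 3 (optimality).** Let $\kappa\ge1$. Let $X_i$ be i.i.d. symmetric real variables with $\mathbb Ee^{|X_1|}<\infty$ and $\mathbb EX_1^2=v^2$, and let $0<w\le v$. For each $N$ there are a finite-dimensional κ-regular space and vectors $x_1,\dots,x_N$ in its unit ball with the following property. The increments $\xi_i=X_ix_i/\sqrt N$ satisfy $V_N\le v^2$ and $W_N\le w^2$, and for every $t>0$
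$$\liminf_{N\to\infty}\mathbb P\big\{\|S_N\|>(\sqrt\kappa-1)v+(\sqrt{2t}-1)w\big\}>e^{-t}.$$

This has three consequences.

* Take random signs and $b=N^{-1/2}$. The main part $\sqrt\kappa\,v+w\sqrt{2t}$ of Theorem 1 is then optimal up to an additive $v+w$, for every κ, $t$ and ratio $w/v$. In particular, neither leading constant can be lowered.
* Take also $w=v$ and $\sigma_i=N^{-1/2}$. The best possible multiple of $\Sigma$ in Theorem 2(a) lies between $\sqrt\kappa+\sqrt{2t}-2$ and $\sqrt\kappa+\sqrt{2t}$, for all κ and $t$.
* Take $X_1$ nearly extremal for $c_\alpha$, where $\alpha<2$. Since $|\sigma|_{\alpha_*}\to0$, the coefficients of $\sqrt\kappa$ and $\sqrt t$ in Theorem 2(b) are optimal.

The coefficient of $t^{1/\alpha}$ in (b) is optimal too. Take $N=\sigma_1=1$, let $\xi_1=\pm t^{1/\alpha}$ with total probability $(e-1)e^{-t}$ and $\xi_1=0$ otherwise, and let $t\to\infty$.

Optimality here refers to the class of κ-regular spaces. Special bounds can be smaller in a particular space, such as a Hilbert space. I do not claim that the terms containing $b$ are optimal.

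**Corollary 4.** If $\mathcal X$ is κ-regular, $p\ge2$ and $c\ge1$, then
$$\|S_N^*\|_{L^p}\le10\Big[e^{p/(2c)}\big(\sqrt\kappa\,\|V_N^{1/2}\|_{L^p}+\sqrt p\,\|W_N^{1/2}\|_{L^p}\big)+c\,\|\xi^*\|_{L^p}\Big].$$

This implies (3), because $\sqrt p\le\sqrt c\,e^{p/(2c)}$. At $c=p$ it replaces $\sqrt{p\kappa V_N}$ by $\sqrt{\kappa V_N}+\sqrt{pW_N}$.

For real symmetric $d\times d$ matrices with the operator norm, $W_n=\max_{|x|_2=1}\sum_{i\le n}\mathbb E_{i-1}(x^\top\xi_ix)^2$. Here the strong variance can be replaced by the matrix variance.

**Theorem 5.** Let $\xi_i$ be real symmetric $d\times d$ martingale differences with $\|\xi_i\|\le b$. Let $s,w,t>0$, $\ell=\log(2d)$ and $m=s\sqrt{2\ell}$. Then
$$\mathbb P\Big\{\exists n:\ \|S_n\|\ge m+w\sqrt{2t}+\sqrt{mbt}+\tfrac b3(t+2\ell),\ \ \Big\|\sum_{i\le n}\mathbb E_{i-1}\xi_i^2\Big\|\le s^2,\ \ W_n\le w^2\Big\}\le e^{-t}.$$

For comparison, the matrix Freedman inequality [Tr1] gives the radius $s\sqrt{2(t+\ell)}+b(t+\ell)/3$. Its refinement in [Tr2] compares the martingale with a Gaussian matrix whose variance function is fixed in advance.

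**Method.** We condition on the bad event and use the chain rule for entropy. This is Marton's transportation method [M]; see [D, S] for its use in Talagrand-type inequalities for product measures. The additional step here is to cap the one-step likelihood ratios. Under the new measure this splits $S_N$ into a martingale, a drift controlled by $W_N$, and a remainder controlled by the entropy. The geometry of $\mathcal X$ is needed only to bound the mean norm of the martingale part.

## 3. Tools

We use the following identity, valid for $h\ge0$ and $a,c>0$. It follows by substituting $1/\lambda=c+1/y$.
$$\inf_{0<\lambda<1/c}\Big\{\frac h\lambda+\frac{a\lambda}{2(1-c\lambda)}\Big\}=\sqrt{2ah}+ch. \tag{5}$$

Let $\phi(f)=f\log f-f+1$ for $f\ge0$. Then
$$1-\sqrt{2\phi(f)}\le f\le1+\sqrt{2\phi(f)}+\phi(f)/3. \tag{6}$$
The left inequality holds because $\phi(1)=\phi'(1)=0$ and $\phi''\ge1$ on $(0,1]$. For the right one, Young's inequality gives, for $0<\lambda<3$,
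$$\lambda(f-1)\le\phi(f)+e^\lambda-1-\lambda\le\phi(f)+\frac{\lambda^2}{2(1-\lambda/3)},$$
and (5) applies.

The first lemma says that centering costs nothing.

**Lemma 6.** Assume (1). Let $x,\eta$ be square-integrable random vectors, let $x$ be $\mathcal G$-measurable, and put $\bar\eta=\mathbb E[\eta\mid\mathcal G]$. Then
$$\mathbb E[F(x+\eta-\bar\eta)\mid\mathcal G]\le F(x)+\kappa\,\mathbb E[\|\eta\|^2\mid\mathcal G].$$
Consequently, every adapted square-integrable sequence $(\eta_i)$ satisfies
$$\mathbb E\Big\|\sum_{i\le N}(\eta_i-\mathbb E_{i-1}\eta_i)\Big\|^2\le\kappa\sum_{i\le N}\mathbb E\|\eta_i\|^2 .$$

*Proof.* By (1), $F(x-\bar\eta+\eta)\le F(x-\bar\eta)+DF(x-\bar\eta)[\eta]+\kappa\|\eta\|^2$. The first two terms on the right have conditional expectation $F(x-\bar\eta)+DF(x-\bar\eta)[\bar\eta]$. By convexity this is at most $F(x)$. For the second claim, iterate and use $\|\cdot\|^2\le F$. ∎

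**Change of measure.** Let $A\in\mathcal F_N$ have positive probability. Put
$$Q=\mathbb P(\,\cdot\mid A),\qquad H=\log\frac1{\mathbb P(A)},\qquad Z_i=\frac{\mathbb P(A\mid\mathcal F_i)}{\mathbb P(A)} .$$
Let $f_i=Z_i/Z_{i-1}$, with $f_i=1$ where $Z_{i-1}=0$. Then $\mathbb E_{i-1}f_i=1$, and $f_i$ is bounded by a finite $\mathcal F_{i-1}$-measurable variable. For integrable $\mathcal F_i$-measurable $Y$, Bayes' rule gives
$$\mathbb E^Q_{i-1}Y=\mathbb E_{i-1}[f_iY]\qquad Q\text{-a.s.}$$
Since $dQ/d\mathbb P$ is bounded, integrability under $\mathbb P$ implies integrability under $Q$.

Put $h_i=\mathbb E_{i-1}\phi(f_i)=\mathbb E_{i-1}[f_i\log f_i]\ge0$. Then
$$\mathbb E^Qh_i=\mathbb E[Z_{i-1}h_i]=\mathbb E[Z_i\log Z_i]-\mathbb E[Z_{i-1}\log Z_{i-1}].$$
We have $\mathbb E[Z_N\log Z_N]=H$, and $\mathbb E[Z_0\log Z_0]\ge0$ by Jensen's inequality. Hence
$$\mathbb E^Q\sum_{i\le N}h_i\le H. \tag{7}$$

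The next lemma holds in every separable Banach space.

**Lemma 7.** Suppose $W_N\le w^2$ on $A$. Let $g_i$ be $\mathcal F_i$-measurable with $0\le g_i\le f_i$. Suppose that, for constants $K$ and $B$,
$$(g_i-1)^2\le2K\phi(f_i),\qquad (f_i-g_i)\|\xi_i\|\le f_i(\|\xi_i\|-b)_++B\phi(f_i). \tag{8}$$
Put $\eta_i=(g_i/f_i)\xi_i$, with $0/0=0$, and $M=\sum_{i\le N}(\eta_i-\mathbb E^Q_{i-1}\eta_i)$. Then
$$\mathbb E^Q\big[\|S_N\|-R_N(b)\big]\le\mathbb E^Q\|M\|+w\sqrt{2KH}+BH .$$

*Proof.* Write $S_N=M+D+\sum_i(\xi_i-\eta_i)$. Since $\mathbb E_{i-1}\xi_i=0$,
$$D=\sum_i\mathbb E^Q_{i-1}\eta_i=\sum_i\mathbb E_{i-1}[g_i\xi_i]=\sum_i\mathbb E_{i-1}[(g_i-1)\xi_i].$$
For fixed $u$ with $\|u\|_*\le1$, Cauchy–Schwarz gives, $Q$-a.s.,
$$\langle u,D\rangle\le\Big(\sum_i\mathbb E_{i-1}\langle u,\xi_i\rangle^2\Big)^{1/2}\Big(\sum_i\mathbb E_{i-1}(g_i-1)^2\Big)^{1/2}\le w\Big(2K\sum_ih_i\Big)^{1/2}.$$
The last expression does not depend on $u$. Take the supremum over a countable norming set, then use Jensen's inequality and (7). This gives $\mathbb E^Q\|D\|\le w\sqrt{2KH}$.

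For the remainder, (8) gives
$$\mathbb E^Q_{i-1}\|\xi_i-\eta_i\|=\mathbb E_{i-1}[(f_i-g_i)\|\xi_i\|]\le\mathbb E^Q_{i-1}(\|\xi_i\|-b)_++Bh_i .$$
Sum over $i$, take $Q$-expectations, and use (7) again. ∎

## 4. Proof of Theorem 1

Let τ be the first $n$ at which the event in (4) occurs. Fix $N$ and let $A=\{\tau\le N\}$. It suffices to prove $H\ge t$ whenever $\mathbb P(A)>0$, and then let $N\to\infty$.

Replace $\xi_i$ by $\xi_i\mathbf 1_{\{i\le\tau\}}$, which is again a martingale difference. On $A$ we now have
$$\|S_N\|-R_N(b)\ge r(t),\qquad V_N\le v^2,\qquad W_N\le w^2. \tag{9}$$
In the notation of Lemma 7, $g_i^2/f_i\le g_i$. So Lemma 6, applied under $Q$, gives
$$\mathbb E^Q\|M\|^2\le\kappa\,\mathbb E^Q\sum_i\mathbb E_{i-1}\big[g_i\|\xi_i\|^2\big]. \tag{10}$$

**Choice of $g_i$.** Fix $\varepsilon\in(0,\infty]$ and set
$$a_i=\min\{\varepsilon,\sqrt{2\phi(f_i)}\},\qquad\theta_i=\min\{1,b/\|\xi_i\|\},\qquad g_i=\min\{f_i,\,1+\theta_ia_i\}.$$
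We claim that (8) holds with $K=1$ and $B=b\big(\frac13+\frac1{2\varepsilon}\big)$. Drop the index $i$.

If $f\le1$, then $g=f$, and the first inequality of (8) follows from (6). If $f>1$, it follows from $1\le g\le1+a$.

The second inequality is trivial if $g=f$. Otherwise
$$f-g=(1-\theta)(f-1)+\theta(f-1-a).$$
Here $(1-\theta)\|\xi\|=(\|\xi\|-b)_+$ and $\theta\|\xi\|\le b$. By (6) and the inequality $y-\varepsilon\le y^2/(4\varepsilon)$,
$$f-1-a\le\frac{\phi(f)}3+\big(\sqrt{2\phi(f)}-\varepsilon\big)_+\le\Big(\frac13+\frac1{2\varepsilon}\Big)\phi(f).$$
This proves the claim.

**The case $\varepsilon=\infty$.** We have $g_i\|\xi_i\|^2\le\|\xi_i\|^2+b\|\xi_i\|\sqrt{2\phi(f_i)}$. By (10), Cauchy–Schwarz and (7),
$$\mathbb E^Q\|M\|^2\le\kappa\big(v^2+bv\sqrt{2H}\big)\le\kappa\big(v+b\sqrt{H/2}\big)^2 .$$
Lemma 7 and (9) give
$$r(t)\le\sqrt\kappa\,v+w\sqrt{2H}+\frac{bH}3+b\sqrt{\kappa H/2}.$$

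**The case $\varepsilon<\infty$.** Now $g_i\le1+\varepsilon$, so (10) gives $\mathbb E^Q\|M\|\le\sqrt\kappa\,v(1+\varepsilon/2)$. Thus
$$r(t)\le\sqrt\kappa\,v+w\sqrt{2H}+\frac{bH}3+\frac{\varepsilon\sqrt\kappa\,v}2+\frac{bH}{2\varepsilon}.$$
The infimum over ε of the last two terms is $(\sqrt\kappa\,vbH)^{1/2}$.

Together the two cases give $r(t)\le r(H)$. Since $r$ is strictly increasing, $H\ge t$.

**The radius $r_L$.** Define τ using $r_L$, and take $g_i=\min\{f_i,L\}$. Since $\phi''\ge1/L$ on $(0,L]$,
$$(g_i-1)^2\le2L\phi(g_i)\le2L\phi(f_i).$$
The tangent line to φ at $L$ gives $(f_i-L)_+\log L\le\phi(f_i)$. Together with $\|\xi_i\|\le(\|\xi_i\|-b)_++b$, this shows that (8) holds with $K=L$ and $B=b/\log L$. By (10), $\mathbb E^Q\|M\|\le\sqrt{L\kappa}\,v$. Lemma 7 now gives $r_L(t)\le r_L(H)$, so again $H\ge t$. ∎

## 5. Proof of Theorem 2

### 5.1 Scalar estimates

Suppose $\mathbb Ee^{|X|^\alpha}\le e$. Since $|x|\le|x|^\alpha/\alpha+1-1/\alpha$, Jensen's inequality gives $\mathbb Ee^{|X|}\le e$.

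Taking $|X|=1$ shows $c_\alpha\ge1$, and Jensen's inequality then gives $c_2=1$. For $z>0$, bounding $z^2$ and $z^3$ below by their tangents at $3/2$ gives
$$\frac{e^z-1}{z^2}\ge\frac1z+\frac12+\frac z6+\frac{z^2}{24}+\frac{z^3}{120}\ge\frac1z+\frac z3+0.35>\frac32 .$$
Hence $c_\alpha\le\frac23(e-1)<1.15$.

**Lemma 8.** Suppose $\mathbb Ee^{|X|^\alpha}\le e$ and $\mathbb EX\le\mu$, where $\mu\ge0$. Let $f\ge0$ be bounded with $\mathbb Ef=1$, and put $h=\mathbb E[f\log f]$. Then
$$\mathbb E[fX]\le\mu+\sqrt{2c_\alpha h}+\mathbf 1_{\{\alpha<2\}}\,h^{1/\alpha}.$$

For centered $X$ and $\alpha=2$, this follows from the sharp comparison of Leskelä and Zhukov [LZ]. We need the non-centered case, and prove it directly.

*Proof.* We use the entropy inequality $\mathbb E[fY]\le h+\log\mathbb Ee^Y$.

*Case $\alpha<2$, $h\ge1$.* Taking $Y=|X|^\alpha$ gives
$$\mathbb E[fX]\le(\mathbb E[f|X|^\alpha])^{1/\alpha}\le(1+h)^{1/\alpha}\le1+h^{1/\alpha}.$$
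This suffices because $1\le\sqrt{2c_\alpha h}$.

*Case $\alpha<2$, $h<1$.* Let $k\ge3$ and $z\ge0$. In the series for $e^z-1$, keep the terms of orders $k$, $k\pm1$ and $k\pm2$, and apply the AM–GM inequality to the two pairs:
$$e^z-1\ge\frac{z^k}{k!}\Bigg(1+2\sqrt{\frac k{k+1}}+2\sqrt{\frac{k(k-1)}{(k+1)(k+2)}}\Bigg)\ge3.8\,\frac{z^k}{k!}.$$
Hence $\mathbb E|X|^k/k!\le(e-1)/3.8<1/2\le c_\alpha/2$. Therefore, for $0<\lambda<1$,
$$\log\mathbb Ee^{\lambda X}\le\lambda\mu+\frac{c_\alpha\lambda^2}{2(1-\lambda)}.$$
The entropy inequality and (5) give $\mathbb E[fX]\le\mu+\sqrt{2c_\alpha h}+h$. Finally, $h\le h^{1/\alpha}$.

*Case $\alpha=2$.* It suffices to prove $\mathbb Ee^{\lambda X}\le e^{\lambda\mu+\lambda^2/2}$ for $\lambda>0$, and then optimize the entropy inequality over λ.

Put $Z=X^2$. The function $(e^y-1-y)/y^2$ is increasing and equals $1/e>1/3$ at $y=-1$. So $e^{z-1}\ge z+(z-1)^2/3$ for $z\ge0$. Also $z^k\le(k/e)^ke^z$. Thus
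$$\mathbb E\big[Z+(Z-1)^2/3\big]\le1,\qquad\mathbb EZ^k\le e(k/e)^k. \tag{11}$$
By AM–GM, $\frac{\lambda^3}6X(Z-1)\le\frac{\lambda^2}6(Z-1)^2+\frac{\lambda^4}{24}Z$. With (11) this gives
$$\mathbb E\Big[\frac{\lambda^2X^2}2+\frac{\lambda^3X^3}6\Big]\le\frac{\lambda^3}6\mathbb EX+\frac{\lambda^2}2+\frac{\lambda^4}{4!}. \tag{12}$$

For the higher terms, use $|y|^{2k+1}\le\frac32y^{2k}+\frac16y^{2k+2}$ for $k\ge2$. This yields
$$\sum_{j\ge4}\frac{y^j}{j!}\le1.3\,\frac{y^4}{4!}+\sum_{k\ge3}\Big(1+\frac3{2(2k+1)}+\frac k3\Big)\frac{y^{2k}}{(2k)!}\le1.3\,\frac{y^4}{4!}+\sum_{k\ge3}k\,\frac{y^{2k}}{(2k)!}.$$
Put $y=\lambda X$, take expectations using (11), and add (12).

The total coefficient of $\lambda^4/4!$ is at most $1+5.2/e<3$. For $k\ge3$, the coefficient of $\lambda^{2k}/(2k)!$ is at most $A_k=ke(k/e)^k$. We have $A_3=81/e^2<15$ and $A_{k+1}/A_k\le(k+1)^2/k\le2k+1$. So $A_k\le(2k-1)!!$ for all $k\ge3$.

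Since $\sum_{k\ge0}(2k-1)!!\,\lambda^{2k}/(2k)!=e^{\lambda^2/2}$, we conclude that
$$\mathbb Ee^{\lambda X}\le e^{\lambda^2/2}+(\lambda+\lambda^3/6)\mu\le e^{\lambda^2/2}(1+\lambda\mu)\le e^{\lambda\mu+\lambda^2/2}.\qquad∎$$

### 5.2 Parts (a) and (b)

We modify the smoothing used in [JN] so that no renorming is needed. For $\beta>0$ let
$$U(x)=\inf_{z\in\mathcal X}\Big\{\|z\|+\frac{F(x-z)}{2\beta}\Big\}.$$
Then $U(0)=0$, and $U$ is 1-Lipschitz for the original norm. Since $F(y)/(2\beta)\ge\|y\|-\beta/2$, we also have $U(x)\ge\|x\|-\beta/2$.

Apply Lemma 6 with $x=S_{i-1}-z$ and $\eta=\xi_i$, and take the infimum over a countable dense set of $z$. As $\mathbb E_{i-1}\|\xi_i\|^2\le c_\alpha\sigma_i^2$, we obtain
$$\mathbb E_{i-1}U(S_i)\le U(S_{i-1})+\frac{\kappa c_\alpha\sigma_i^2}{2\beta}.$$
So $Y_i=(U(S_i)-U(S_{i-1}))/\sigma_i$ satisfies
$$\mathbb E_{i-1}e^{|Y_i|^\alpha}\le e,\qquad\mathbb E_{i-1}Y_i\le\frac{\kappa c_\alpha\sigma_i}{2\beta}.$$

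Let $\tilde r(t)$ be the radius in (a) or (b), and let $A=\{S_N^*\ge\tilde r(t)\}$. We may assume $\mathbb P(A)>0$. Stop the martingale when its norm first reaches $\tilde r(t)$. This preserves $(C_\alpha)$ and ensures $\|S_N\|\ge\tilde r(t)$ on $A$.

Apply Lemma 8 to the conditional law of $(Y_i,f_i)$ given $\mathcal F_{i-1}$. This gives
$$\tilde r(t)\le\frac\beta2+\mathbb E^QU(S_N)\le\frac\beta2+\frac{\kappa c_\alpha\Sigma^2}{2\beta}+\mathbb E^Q\sum_i\sigma_i\Big(\sqrt{2c_\alpha h_i}+\mathbf 1_{\{\alpha<2\}}h_i^{1/\alpha}\Big).$$
Choose $\beta=\sqrt{\kappa c_\alpha}\,\Sigma$. By Hölder's inequality, Jensen's inequality and (7), the right side is at most $\tilde r(H)$. Hence $H\ge t$. ∎

### 5.3 Part (c)

Since $b\ge\bar\sigma\ge\sigma_i$ and $\alpha\ge1$, for $x\ge b$ we have
$$(x-b)/\bar\sigma\le(x/\sigma_i)^\alpha-(b/\sigma_i)^\alpha.$$
Moreover,
$$(b/\sigma_i)^\alpha\ge\big(2+2\log(\Sigma/\bar\sigma)\big)\big(1+\log(\bar\sigma/\sigma_i)\big)\ge2+2\log(\Sigma/\sigma_i).$$
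Hence $(C_\alpha)$ gives
$$\mathbb E_{i-1}\exp\big((\|\xi_i\|-b)_+/\bar\sigma\big)\le1+e^{1-(b/\sigma_i)^\alpha}\le1+\sigma_i^2/\Sigma^2 .$$
It follows that $\mathbb Ee^{R_N(b)/\bar\sigma}\le e$. So $R_N(b)\le\bar\sigma(t+1)\le b(t+1)$ outside an event of probability at most $e^{-t}$.

Now apply Theorem 1 with $v^2=c_\alpha\Sigma^2\ge V_N$, using the first term in the minimum. Since $R_n$, $V_n$ and $W_n$ are nondecreasing in $n$, a union bound finishes the proof. ∎

## 6. Proof of Theorem 3

Put $\rho=w/v$ and $q=\kappa^{-1/2}$. For $z\in\mathbb R^N$ let
$$J(z)=\max\{\langle u,z\rangle:\ |u|_2\le1,\ |u|_\infty\le N^{-1/4}\}.$$
Then $J(z)\le|z|_2$, with equality if $|z|_\infty\le N^{-1/4}|z|_2$. Also $J(e_i)=N^{-1/4}$.

Equip $\mathbb R\times\mathbb R^N$ with the norm
$$\|(y,z)\|=\max\big\{q\,|(y,z)|_2,\ \sqrt q\,|y|+\sqrt{1-q}\,J(z)\big\}.$$
By Cauchy–Schwarz, $\|\cdot\|\le|\cdot|_2$. By definition, $|\cdot|_2\le\sqrt\kappa\,\|\cdot\|$. So the space is κ-regular, with $F=|\cdot|_2^2$ and $\kappa_+=1$.

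Let $\tilde x_i=(\rho q^{-1/2},\ q^{-1}\sqrt{1-q}\;e_i)$. For $a\in\mathbb R^N$,
$$\Big\|\sum_ia_i\tilde x_i\Big\|=\max\Bigg\{\sqrt{q\rho^2\Big(\sum_ia_i\Big)^2+(1-q)|a|_2^2},\ \ \rho\Big|\sum_ia_i\Big|+(\sqrt\kappa-1)J(a)\Bigg\}. \tag{13}$$
Set $d_N=1+\sqrt\kappa\,N^{-1/4}/\rho$, so that $d_N\to1$. By (13), $\|\tilde x_i\|\le d_N$. By duality and (13),
$$\sup_{\|u\|_*\le1}\Big(\sum_i\langle u,\tilde x_i\rangle^2\Big)^{1/2}=\sup_{|a|_2\le1}\Big\|\sum_ia_i\tilde x_i\Big\|\le\rho\sqrt N+\sqrt\kappa\le d_N\,\rho\sqrt N .$$
Thus the vectors $x_i=\tilde x_i/d_N$ lie in the unit ball and give $V_N\le v^2$ and $W_N\le w^2$.

Let $\mathbf X=(X_1,\dots,X_N)$. In probability, $|\mathbf X|_2/\sqrt N\to v$ and $|\mathbf X|_\infty=O(\log N)$. Hence $J(\mathbf X)/\sqrt N\to v$ in probability. By (13),
$$\|S_N\|\ge\frac{\rho\,|\sum_iX_i|+(\sqrt\kappa-1)J(\mathbf X)}{d_N\sqrt N}.$$
By the central limit theorem, the right side converges in law to $w|G|+(\sqrt\kappa-1)v$, where $G$ is standard normal.

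It remains to check that $\mathbb P\{|G|>\sqrt{2t}-1\}>e^{-t}$. This is trivial if $\sqrt{2t}<1$. Otherwise put $x=\sqrt{2t}-1\ge0$. A change of variables and Jensen's inequality give
$$\mathbb P\{|G|>x\}=e^{-x^2/2}\,\mathbb Ee^{-x|G|}\ge e^{-x^2/2-x}>e^{-(x+1)^2/2}=e^{-t}.\qquad∎$$

## 7. Proofs of Corollary 4 and Theorem 5

**Proof of Corollary 4.** We use Burkholder's good-λ method [Bu], as in [P]. Set $\xi_i=0$ for $i>N$. Put $L=e^{p/c}$ and
$$T=\max\big\{\sqrt{L\kappa V_N},\ \sqrt{LpW_N},\ c\,\xi^*\big\}.$$
We may assume $T\in L^p$. Then $S_N^*\le NT$ is in $L^p$ too.

Fix $\lambda>0$ and let $\nu=\min\{n:\|S_n\|>3\lambda\}$. Consider the event $\{\nu=k,\ S_N^*>9\lambda,\ T\le\lambda\}$. On it $\|S_k\|\le4\lambda$, so the martingale $(S_{k+j}-S_k)_{j\ge0}$ exceeds $5\lambda$ in norm. On the same event, its strong variance, weak variance and increments are bounded respectively by
$$v^2=\frac{\lambda^2}{L\kappa},\qquad w^2=\frac{\lambda^2}{Lp},\qquad b=\frac\lambda c .$$
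For these parameters, $r_L(2p)=\lambda+2\lambda+2\lambda=5\lambda$.

Apply Theorem 1 under $\mathbb P(\,\cdot\mid\nu=k)$ and sum over $k$. This gives
$$\mathbb P\{S_N^*>9\lambda\}\le\mathbb P\{T>\lambda\}+e^{-2p}\,\mathbb P\{S_N^*>3\lambda\}.$$
Integrating against $p\lambda^{p-1}d\lambda$ yields
$$\mathbb E(S_N^*/9)^p\le\mathbb ET^p+(3/e^2)^p\,\mathbb E(S_N^*/9)^p .$$
Since $(3/e^2)^p<1/6$, we get $\|S_N^*\|_{L^p}\le9\sqrt{6/5}\,\|T\|_{L^p}\le10\|T\|_{L^p}$. ∎

**Proof of Theorem 5.** We use the following result of Tropp [Tr1]. If $\Delta_i$ are symmetric matrix martingale differences with $\|\Delta_i\|\le c$, then for $\lambda>0$
$$\operatorname{tr}\exp\Big(\lambda\sum_{i\le n}\Delta_i-\frac{e^{\lambda c}-1-\lambda c}{c^2}\sum_{i\le n}\mathbb E_{i-1}\Delta_i^2\Big)$$
is a supermartingale.

Stop and condition as in Section 4, and use the same $g_i$ with $\varepsilon<\infty$. The $Q$-martingale differences $\Delta_i=\eta_i-\mathbb E^Q_{i-1}\eta_i$ satisfy $\|\Delta_i\|\le2b$. Moreover, $Q$-a.s.,
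$$\sum_i\mathbb E^Q_{i-1}\Delta_i^2\preceq\sum_i\mathbb E^Q_{i-1}\eta_i^2\preceq\sum_i\mathbb E_{i-1}[g_i\xi_i^2]\preceq(1+\varepsilon)s^2I .$$
Applying Tropp's result to $\pm\Delta_i$ gives, for $0<\lambda<3/(2b)$,
$$\log\mathbb E^Qe^{\lambda\|M\|}\le\ell+\frac{(1+\varepsilon)s^2\lambda^2}{2(1-2b\lambda/3)} .$$
By Jensen's inequality and (5), $\mathbb E^Q\|M\|\le m(1+\varepsilon/2)+2b\ell/3$.

Here $R_N(b)=0$. So Lemma 7, optimized over ε, gives
$$\mathbb E^Q\|S_N\|\le m+w\sqrt{2H}+\sqrt{mbH}+\tfrac b3(H+2\ell).$$
On $A$, $\|S_N\|$ is at least the same expression with $t$ in place of $H$. Hence $H\ge t$. ∎
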